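\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ww}{\omega^\omega}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\dn}{{\downarrow}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Productively Lindel\"of spaces need not be D}
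\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that it is independent of ZFC whether every productively Lindel\"of
$T_3$ space is a D-space. The consistent counterexample is a topological group
whose countable power is productively Lindel\"of. We also prove, in ZFC, that
productive Lindel\"ofness is not preserved by countable powers.
\end{abstract}

\maketitle

\section{Productivity and the D-property}

The standard facts on iterated forcing that we use are collected in the appendix.

\begin{defn}
A space $X$ is:
\begin{enumerate}
\item \emph{productively Lindel\"of} if $X\times Y$ is Lindel\"of whenever $Y$ is;
\item \emph{D} \cite{vDP} if, however open sets $N(x)\ni x$ are chosen for
$x\in X$, some closed discrete $D\sub X$ satisfies $X=\bigcup_{x\in D}N(x)$;
\item a \emph{Michael space} if $X$ is Lindel\"of and $X\times\ww$ is not.
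\end{enumerate}
\end{defn}

No separation axioms are included in these definitions. All our examples are
zero-dimensional and Hausdorff.

Aurichi's theorem that Menger spaces are D \cite{Aurichi} connected the first two
properties. Under the Continuum Hypothesis, productively Lindel\"of $T_3$ spaces
were shown to be D when they are separable or first countable
(Aurichi--Tall \cite{AurichiTall}), when they are sequential
(Tall--Tsaban \cite{TT}), and then in general (Tall \cite{Tall}).
Tall asked whether the set-theoretic hypothesis is needed.

\begin{prob}[{Tall \cite[Theorem 2 and Problem 3]{Tall}}]\label{problem}
Is every productively Lindel\"of $T_3$ space D?
\end{prob}

The best positive result is the following one; see also \cite[Section 2]{TT}.

\begin{thm}[Repov\v{s}--Zdomskyy \cite{RZ}]\label{RZ}
The existence of a Michael space implies that all productively Lindel\"of $T_3$
spaces are Menger, and hence D.
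\end{thm}

Two recent results bear on Problem \ref{problem}. Tsaban \cite{Tsaban}
constructed a regular Lindel\"of space which is not D from the Continuum
Hypothesis, and announced that $\mathfrak{d}=\aleph_1$ suffices. Fernandes and
Mezabarba \cite{FM} constructed a model with no Michael space. Neither result
decides the problem. Tsaban's hypotheses yield Michael spaces, so his examples are
not productively Lindel\"of. The productively Lindel\"of non-Menger space provided
by \cite{FM} is $\ww$, which is D. More generally, so is every regular
$K$-analytic space \cite{Buzyakova}.

\begin{thm}\label{main}
It is consistent, relative to ZFC, that there is a zero-dimensional
Fr\'echet--Urysohn topological group $X$ such that $X^\omega$ (and hence $X$) is
productively Lindel\"of, but $X$ is not D.
\end{thm}

\begin{cor}
Problem \ref{problem} is independent of ZFC.\qed
\end{cor}

The group is constructed in Sections \ref{sec:countable} and \ref{sec:sparse} from
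$\fb=\fc=\aleph_2$ and a combinatorial principle on $\omega_1$. Here $\fb$ is the
least size of a subset of $\ww$ that is unbounded under eventual domination
$\le^*$, and $\fc=2^{\aleph_0}$. Section \ref{sec:forcing} shows how to force an
instance of the principle without adding reals. In Section \ref{sec:model} we
iterate this forcing together with two posets from \cite{FM}, whose properties are
quoted there without proof. Section \ref{sec:powers}, which can be read on its
own, contains the ZFC result on countable powers.

\section{Spaces of countable sets}\label{sec:countable}

For a set $I$, we give $P(I)$ the topology of the Cantor cube $2^I$. It is a compact
group under symmetric difference, and each ideal on $I$ is a subgroup. A subset of
$P(I)$ is \emph{hereditary} if it is closed under taking subsets.

\begin{defn}
A space $X$ is \emph{$\aleph_1$-enveloped} if each subset of $X$ of size
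$\le\aleph_1$ is included in a $\sigma$-compact subset of $X$.
\end{defn}

If $\fb>\aleph_1$, then $\ww$ is $\aleph_1$-enveloped.

\begin{lem}[folklore]\label{small}
If $X$ is $\aleph_1$-enveloped and $Y$ is Lindel\"of, then each open cover of
$X\times Y$ of size $\le\aleph_1$ has a countable subcover.
\end{lem}
\begin{proof}
If $\{O_\alpha:\alpha<\omega_1\}$ is a counterexample, pick
$(x_\alpha,y_\alpha)\notin\bigcup_{\beta<\alpha}O_\beta$ and a $\sigma$-compact
$L\sub X$ containing all $x_\alpha$. No countable part of the cover covers the
Lindel\"of space $L\times Y$, a contradiction.
\end{proof}

\begin{prop}\label{product}
Let $X$ be a hereditary family of countable subsets of a set $I$. Assume that:
\begin{enumerate}
\item[(a)] $X\cap P(a)$ is analytic for each countable $a\sub I$; and
\item[(b)] $X$ is $\aleph_1$-enveloped.
\end{enumerate}
Let $Y$ be a space with $\ww\times Y$ Lindel\"of. Then $X\times Y$ is Lindel\"of.
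If $\fb>\aleph_1$, then $X^\omega\times Y$ is Lindel\"of as well.
\end{prop}
\begin{proof}
Let $\cU$ be a cover of $X\times Y$ by open rectangles whose first sides depend on
finitely many coordinates. By (a), $(X\cap P(a))\times Y$ is Lindel\"of for
countable $a$. Choose increasing countable sets $a_\gamma\sub I$ and countable
$\cU_\gamma\sub\cU$, for $\gamma<\omega_1$, such that $\cU_\gamma$ covers
$(X\cap P(a_\gamma))\times Y$ and all coordinates used in $\cU_\gamma$ lie in
$a_{\gamma+1}$. Let $A=\bigcup_\gamma a_\gamma$.

Given $(x,y)\in X\times Y$, the countable set $x\cap A$ belongs to some
$X\cap P(a_\gamma)$. A member of $\cU_\gamma$ containing $(x\cap A,y)$ also
contains $(x,y)$. Thus $\bigcup_\gamma\cU_\gamma$ is a cover, and Lemma
\ref{small} applies.

For the last assertion, view $X^\omega$ as a hereditary family of countable
subsets of $I\times\omega$. It satisfies (a), since countable products and closed
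subspaces of analytic spaces are analytic. A subset of $X^\omega$ of size
$\le\aleph_1$ is included in $(\bigcup_nK_n)^\omega$ for some compact
$K_0\sub K_1\sub\dots\sub X$. If $\fb>\aleph_1$, it is covered by countably many
of the compact sets $\prod_nK_{f(n)}$, $f\in\ww$. So $X^\omega$ satisfies (b).
\end{proof}

\section{Sparse sets}\label{sec:sparse}

\begin{defn}
For a family $\cB$ of subsets of a set $A$, let $\cB^\perp$ be the ideal of
countable subsets of $A$ having finite intersection with each member of $\cB$.
An ideal $\cI$ on $A$ is \emph{ample} if each uncountable family of pairwise
disjoint finite subsets of $A$ has an infinite subfamily whose union is in $\cI$.

The \emph{Decomposition Principle} is the following assertion: If
$|A|\le\aleph_1$, $\cB$ is a family of at most $\aleph_1$ countable subsets of
$A$, and $\cB^\perp$ is ample, then some function $k\colon A\to\omega$ is
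finite-to-one on each member of $\cB$.
\end{defn}

The assertion is trivial for countable $A$, so only the case $A=\omega_1$
matters. Dichotomies of this kind are familiar consequences of the Proper Forcing
Axiom; see \cite{AT, EN}.

\begin{thm}\label{construction}
Assume $\fb=\fc=\aleph_2$ and the Decomposition Principle. Then there is an ideal
$X$ of countable subsets of $\omega_2$ such that:
\begin{enumerate}
\item $X$ is not D;
\item $X^\omega\times Y$ is Lindel\"of whenever $\ww\times Y$ is Lindel\"of.
\end{enumerate}
\end{thm}

The rest of this section is devoted to the proof. The neighborhood assignment
witnessing (1) is Tsaban's, and the convergent sequences in Lemma \ref{miss} are
obtained as in his approximation argument \cite[Section 2]{Tsaban}. The new point
is to make $X$ $\aleph_1$-enveloped while its traces on countable sets stay
analytic. To this end, the $\sigma$-compact envelopes are built along with $X$,
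and are used to define it.

By recursion on $\alpha<\omega_2$, we choose a countable set $x_\alpha\sub\alpha$
and compact hereditary families
$K_{\alpha,0}\sub K_{\alpha,1}\sub\dots\sub P(\alpha)$. We write
$L_\alpha=\bigcup_nK_{\alpha,n}$. Suppose that this has been done below $\alpha$.

\begin{defn}
A set $B\sub\alpha$ \emph{clusters} at $z\in P(\omega_2)$ if each neighborhood of
$z$ contains $x_\xi$ for infinitely many $\xi\in B$. The set $B$ is \emph{sparse}
if it is countable and, for each $\eta\in B$, $B$ clusters at no point of
$L_\eta$. Let $X_\alpha$ be the family of all finite unions of sparse subsets of
$\alpha$.
\end{defn}

Finite sets are sparse, and so are subsets of sparse sets. Whether $B$ is sparse
depends only on the choices made at stages in $B$. Thus $X_\alpha$ is an ideal, and
$X_\beta=X_\alpha\cap P(\beta)$ for $\beta<\alpha$. The requirement at stage
$\alpha$ is
\begin{equation}\label{req}
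\{x_\xi:\xi\le\alpha\}\sub L_\alpha\sub X_\alpha.
\end{equation}
In the next four lemmas, $\alpha<\omega_2$ and the requirement has been met at all
stages below $\alpha$.

\begin{lem}\label{test}
Let $B\sub\alpha$, and let $K\sub P(\alpha)$ be compact and hereditary. Then $B$
clusters at no point of $K$ if and only if there is a finite $T\sub\alpha$ such
that $x_\xi\cap T\notin K$ for all but finitely many $\xi\in B$.
\end{lem}
\begin{proof}
For finite $T$, the set $\{z:z\cap T\in K\}$ is a clopen neighborhood of $K$. This
gives one implication. Conversely, if $B$ clusters at no point of $K$, then by
compactness some clopen $O\sub P(\alpha)$ includes $K$ and contains $x_\xi$ for
only finitely many $\xi\in B$. The set $O$ depends on a finite set $T$ of
coordinates, and $x_\xi\cap T\in K$ implies $x_\xi\in O$.
\end{proof}

Let $\cG$ be an uncountable family of pairwise disjoint finite subsets of
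$\alpha$. An injective $\omega_1$-sequence of ordinals has an increasing
subsequence of length $\omega_1$. So, after thinning out $\cG$, we may write
$$\cG=\{G_\nu:\nu<\omega_1\},\qquad G_\nu=\{\xi(\nu,j):j<m\},$$
where $\xi(\nu,j)$ is strictly increasing in $\nu$ for each $j<m$. Put
$y^j_\nu=x_{\xi(\nu,j)}$. We use this notation, and the following observation, in
the next two proofs.
\begin{itemize}
\item[$(*)$] Suppose that $\nu_0<\nu_1<\cdots$, and that the points $y^j_{\nu_n}$
converge to a subset of $y^j_\mu$. If a sparse set $B$ contains $\xi(\nu_n,j)$
for infinitely many $n$, then $B$ contains no $\xi(\nu,j)$ with $\nu\ge\mu$.
\end{itemize}
Indeed, $B$ clusters at the limit. By \eqref{req} and heredity, this limit lies in
$L_\eta$ whenever $\xi(\mu,j)\le\eta<\alpha$.

By a \emph{submodel} we mean a countable elementary submodel of $H_\theta$, where
$\theta$ is a large regular cardinal, containing the objects under discussion.

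\begin{lem}\label{miss}
Each uncountable family $\cG$ of pairwise disjoint finite subsets of $\alpha$ has
a countable subfamily $\cG_0$ such that each $x\in X_\alpha$ is disjoint from some
member of $\cG_0$.
\end{lem}
\begin{proof}
Take submodels $M_0\in M_1\in\cdots$. Let $\delta_l=M_l\cap\omega_1$ and
$\delta_{-1}=0$. Fix $l$, and write $M_l\cap\alpha$ as an increasing union of
finite sets $F_n$. By elementarity, with $\delta_l$ as a witness at each step,
there are ordinals
$$\delta_{l-1}<\nu_{l,0}<\nu_{l,1}<\dots<\delta_l$$
such that $y^j_{\nu_{l,n}}\cap F_n=y^j_{\delta_l}\cap F_n$ for all $j<m$. The sets
$y^j_{\nu_{l,n}}$ are countable members of $M_l$, so they are included in $M_l$.
Hence they converge to $y^j_{\delta_l}\cap M_l$ as $n\to\infty$.

Let $B$ be sparse and $j<m$. By $(*)$, there is at most one $l$ such that
$\xi(\nu_{l,n},j)\in B$ for infinitely many $n$. Consequently, if $x$ is a union of
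$r$ sparse sets, there is $l\le rm$ such that $x\cap G_{\nu_{l,n}}=\emptyset$ for
all large $n$. Take $\cG_0=\{G_{\nu_{l,n}}:l,n<\omega\}$.
\end{proof}

\begin{lem}\label{ample}
The ideal $X_\alpha^\perp$ on $\alpha$ is ample.
\end{lem}
\begin{proof}
Let $\cG$ be as above, and let $M$ be a submodel. Put $\delta=M\cap\omega_1$ and
$p_j=y^j_\delta\cap M$. We claim that for each finite $F\sub\alpha$ there are
uncountably many $\nu$ such that $y^j_\nu\cap F=p_j\cap F$ for all $j<m$.

Let $F'=F\cap M$ and $s_j=p_j\cap F=y^j_\delta\cap F'$. These sets belong to $M$.
For finite $H\sub\alpha$, let
$$E(H)=\{\nu<\omega_1: y^j_\nu\cap F'=s_j\text{ and }y^j_\nu\cap H=\emptyset
\text{ for all }j<m\},$$
and let $\cH\in M$ be the family of those $H$ for which $E(H)$ is countable. We
have to show that $F\sm M\notin\cH$.

If $H\in\cH\cap M$, then $E(H)\sub M$, so $\delta\notin E(H)$. This means that $H$
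meets the set $y=\bigcup_{j<m}y^j_\delta\in X_\alpha$. In particular,
$\emptyset\notin\cH$. Let $\cH'\in M$ be a maximal pairwise disjoint subfamily of
$\cH$. Were $\cH'$ uncountable, Lemma \ref{miss} would provide a countable
subfamily belonging to $M$, hence included in $M$, with a member disjoint from
$y$. So $\cH'$ is countable, and $\bigcup\cH'\sub M$. By maximality, each member
of $\cH$ meets $M$. This proves the claim.

Take a submodel $M'\ni M$, and write $M'\cap\alpha$ as an increasing union of
finite sets $F_n$. By the claim, there are $\delta<\nu_0<\nu_1<\cdots$ in $M'$ with
$y^j_{\nu_n}\cap F_n=p_j\cap F_n$ for all $j<m$. Then the points $y^j_{\nu_n}$
converge to $p_j\sub y^j_\delta$. By $(*)$ with $\mu=\delta$, a sparse set contains
$\xi(\nu_n,j)$ for only finitely many $n$. Thus
$\bigcup_nG_{\nu_n}\in X_\alpha^\perp$.
\end{proof}

\begin{lem}\label{envelope}
Each $\cB\sub X_\alpha$ of size $\le\aleph_1$ is covered by an increasing sequence
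of compact hereditary subsets of $X_\alpha$.
\end{lem}
\begin{proof}
If $K,K'\sub X_\alpha$ are compact and hereditary, so are $K\cup K'$ and
$\{x\cup x':x\in K,\ x'\in K'\}$. We may therefore assume that the members of
$\cB$ are sparse, and disregard the word ``increasing''.

By Lemma \ref{ample}, $\cB^\perp$ is ample. The Decomposition Principle yields
$k\colon\alpha\to\omega$ which is finite-to-one on each member of $\cB$. For
$B\sub\alpha$, let $B_n=\{\xi\in B:k(\xi)\le n\}$. Write each $x_\xi$ as an
increasing union of finite sets $x_\xi^l$, $l<\omega$. For $f\in\ww$, let $C_f$
consist of the sets $B\sub\alpha$ such that, for each $n$:
\begin{enumerate}
\item[(i)] $|B_n|\le f(n)$;
\item[(ii)] for each $\eta\in B_n$ there is $T\sub\alpha$ with $|T|\le f(n)$ and
$$x_\xi^{f(k(\xi))}\cap T\notin K_{\eta,n}\quad
\text{for all }\xi\in B\sm B_{f(n)}.$$
\end{enumerate}
The family $C_f$ is hereditary. As the families $K_{\eta,n}$ are hereditary,
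$C_f\sub C_g$ whenever $f\le g$ pointwise.

\emph{The members of $C_f$ are sparse.} Let $B\in C_f$. By (i), all $B_n$ are
finite, and $B$ is countable. Let $\eta\in B$ and $n\ge k(\eta)$. For $T$ as in
(ii), we have $x_\xi\cap T\notin K_{\eta,n}$ for all $\xi\in B\sm B_{f(n)}$. By
Lemma \ref{test}, $B$ clusters at no point of $K_{\eta,n}$. Since these families
increase with $n$, it clusters at no point of $L_\eta$.

\emph{$C_f$ is compact.} It suffices to show that $B\in C_f$ whenever all finite
subsets of $B$ are in $C_f$. Item (i) is clear. For (ii), fix $n$ and
$\eta\in B_n$. The space $[\alpha]^{\le f(n)}$ is compact, and for each
$\xi\in B\sm B_{f(n)}$ the sets $T$ satisfying the displayed condition form a
clopen subset of it, since $x_\xi^{f(k(\xi))}$ is finite. Finitely many of these
clopen sets, say those for $\xi_1,\dots,\xi_r$, have a common point, because
$\{\eta,\xi_1,\dots,\xi_r\}\in C_f$. So all of them do.

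\emph{Each $B\in\cB$ lies in some $C_f$.} For $\eta\in B$ and $n<\omega$, Lemma
\ref{test} gives a finite $T_{\eta,n}$ such that
$x_\xi\cap T_{\eta,n}\notin K_{\eta,n}$ for all but finitely many $\xi\in B$. As
$B_n$ is finite, we can take $f(n)\ge\max\{n,|B_n|\}$ so large that:
\begin{itemize}
\item for $\eta\in B_n$, we have $|T_{\eta,n}|\le f(n)$, and
$x_\xi\cap T_{\eta,n}\notin K_{\eta,n}$ for all $\xi\in B\sm B_{f(n)}$;
\item for $\xi,\eta\in B_n$ and $n'\le n$, we have
$x_\xi\cap T_{\eta,n'}\sub x_\xi^{f(n)}$.
\end{itemize}
Let $\eta\in B_n$ and $\xi\in B\sm B_{f(n)}$. Then $l=k(\xi)>n$, so the second
item, applied at $l$, gives
$x_\xi^{f(l)}\cap T_{\eta,n}=x_\xi\cap T_{\eta,n}\notin K_{\eta,n}$. Thus
$B\in C_f$.

Since $\fb>\aleph_1$, there is a countable subset of $\ww$ such that each of the
functions chosen for the members of $\cB$ is pointwise below one of its elements.
The corresponding families $C_f$ cover $\cB$.
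\end{proof}

\begin{proof}[Proof of Theorem \ref{construction}]
As $\fc=\aleph_2$, the countable subsets of $\omega_2$ can be listed as
$q_\alpha$, $\alpha<\omega_2$, each appearing cofinally often. At stage $\alpha$,
let $x_\alpha=q_\alpha$ if $q_\alpha\in X_\alpha$, and $x_\alpha=\emptyset$
otherwise. Lemma \ref{envelope} provides families $K_{\alpha,n}$ satisfying
\eqref{req}. This completes the recursion. Let
$$X=\bigcup_{\alpha<\omega_2}X_\alpha=\{x_\alpha:\alpha<\omega_2\}.$$

(2) By \eqref{req}, $X$ is $\aleph_1$-enveloped. Let $a\sub\omega_2$ be countable,
and put $a'=\bigcup_{\xi\in a}x_\xi$. By Lemma \ref{test}, a set $B\sub a$ is sparse
if and only if for all $\eta\in B$ and $n<\omega$ there is a finite $T\sub a'$ for
which $B\cap\{\xi\in a:x_\xi\cap T\in K_{\eta,n}\}$ is finite. As $a'$ is
countable, the sparse subsets of $a$ form a Borel subset of $P(a)$. The family
$X\cap P(a)$ of their finite unions is therefore analytic. Apply Proposition
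\ref{product}.

(1) For $x\in X$, choose $i(x)$ with $x=x_{i(x)}$. Since $x\sub i(x)$, the set
$$N(x)=\{z\in X:i(x)\notin z\}$$
is an open neighborhood of $x$. Let $D\sub X$ be closed and discrete. By (2), $X$ is
Lindel\"of, so $D$ is countable. The set $B=\{i(x):x\in D\}$ clusters at no point
of $X$, and each $L_\eta$ is included in $X$. Hence $B$ is sparse. It is thus a
point of $X$, and it belongs to no $N(x)$ with $x\in D$.
\end{proof}

\section{Decomposing $\omega_1$ without adding reals}\label{sec:forcing}

We need the Decomposition Principle in a model without Michael spaces. The
method of \cite{FM} depends on the Laver property, which rules out posets that
add Cohen reals. We therefore use countable conditions. Cofinal subsets of an
ideal serve as side conditions, an idea due to Abraham and Todor\v{c}evi\'c
\cite{AT}. To cover all of $\omega_1$, we impose an additional requirement, called
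wideness below.

Throughout this section, $\cI$ is an ample ideal of countable subsets of
$\omega_1$ that contains the finite sets and is a \emph{P-ideal}: any countably
many members of $\cI$ are almost included in a single member.

\begin{thm}\label{poset}
There is a proper poset $R(\cI)$ of size $\le 2^{\fc}$ which adds no reals,
satisfies the $\aleph_2$-properness isomorphism condition, and adds a function
$k\colon\omega_1\to\omega$ such that $\{\xi<\delta:k(\xi)<n\}\in\cI$ for all
$\delta<\omega_1$ and $n<\omega$.
\end{thm}

\begin{defn}
A family $\cX\sub\cI$ is \emph{cofinal} if each member of $\cI$ is almost included
in a member of $\cX$. For $s\sub\omega_1$, let $\cX[s]=\{Z\in\cX:s\sub Z\}$. The
family $\cX$ is \emph{$\delta$-wide} if $\cX[F]$ is cofinal for each finite
$F\sub\omega_1\sm\delta$, including $F=\emptyset$.
\end{defn}

\begin{lem}\label{wide}
Let $\cX$ be cofinal. Then:
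\begin{enumerate}
\item Each $Z\in\cI$ has a cofinite subset $Z'$ with $\cX[Z']$ cofinal.
\item $\cX$ is $\delta$-wide for some $\delta<\omega_1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The union of the countably many families $\cX[Z']$ is cofinal. As $\cI$ is a
P-ideal, one of them is cofinal.

(2) Otherwise, there are uncountably many pairwise disjoint finite sets $F$ with
$\cX[F]$ not cofinal. Since $\cI$ is ample, the union $Z$ of some infinitely many
of them is in $\cI$. The set $Z'$ given by (1) includes one of these sets $F$, a
contradiction.
\end{proof}

A \emph{condition} in $R=R(\cI)$ is a pair $p=(k_p,\Phi_p)$ such that:
\begin{enumerate}
\item $k_p\colon\delta_p\to\omega$ for some $\delta_p<\omega_1$, and
$\{\xi:k_p(\xi)<n\}\in\cI$ for all $n$;
\item $\Phi_p$ is a countable set of pairs $(\cX,n)$, where $n<\omega$ and
$\cX\sub\cI$ is $\delta_p$-wide.
\end{enumerate}
When $k_q$ extends $k_p$, write
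$$s_n(p,q)=\{\xi\in\delta_q\sm\delta_p:k_q(\xi)<n\}.$$
We let $q\le p$ ($q$ is stronger) if $k_q$ extends $k_p$ and
$(\cX[s_n(p,q)],n)\in\Phi_q$ for each $(\cX,n)\in\Phi_p$. This is a partial order,
since $\cX[s][t]=\cX[s\cup t]$. Note that $\cI=\{k_p^{-1}\{0\}:p\in R\}$ is
definable from $R$.

\begin{lem}\label{extend}
For all $p\in R$, $n<\omega$ and $\beta<\omega_1$, there is $q\le p$ with
$\delta_q>\beta$ and $s_n(p,q)=\emptyset$.
\end{lem}
\begin{proof}
Take a submodel $N$ containing $\cI$, $p$ and $\beta$, and let
$\delta_q=N\cap\omega_1$. Obtain $k_q$ by adding to $k_p$ an injection from
$\delta_q\sm\delta_p$ into $\omega\sm n$. For $(\cX,m)\in\Phi_p$, the set
$s_m(p,q)$ is finite. So $\cX[s_m(p,q)]$ is cofinal and belongs to $N$. By Lemma
\ref{wide}(2) and elementarity, it is $\delta_q$-wide. Let $\Phi_q$ consist of the
pairs $(\cX[s_m(p,q)],m)$.
\end{proof}

\begin{lem}\label{step}
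Let $M$ be a submodel containing $R$, a condition $p$, and a dense set $D\sub R$.
Let $Z\in\cI$ almost include each member of $\cI\cap M$. Then for each $n$ there is
$q\le p$ in $D\cap M$ with $s_n(p,q)\sub Z$.
\end{lem}
\begin{proof}
Suppose not, and consider the family
$$\cX=\{A\in\cI:\text{there is no }q\le p\text{ in }D\text{ with }
s_n(p,q)\sub A\}\in M.$$
If $A\in\cI\cap M$, then $A\cap Z$ is cofinite in $A$, so it belongs to $M$. By our
supposition and elementarity, $A\cap Z\in\cX$. By elementarity again, $\cX$ is
cofinal.

By Lemmas \ref{wide}(2) and \ref{extend}, there is $p'\le p$ such that $\cX$ is
$\delta_{p'}$-wide and $s_n(p,p')=\emptyset$. Then
$p''=(k_{p'},\Phi_{p'}\cup\{(\cX,n)\})$ is a condition below $p$. Take $q\le p''$
in $D$. The family $\cX[s_n(p'',q)]=\cX[s_n(p,q)]$ is $\delta_q$-wide, hence
nonempty. This contradicts the definition of $\cX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poset}]
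Clearly $|R|\le2^\fc$. By Lemma \ref{extend}, the union of the functions $k_p$
along a generic filter is as required. For the remaining assertions we verify the
hypothesis of Fact \ref{pic}.

Let $M,M'$ be submodels containing $R$, let $h\colon M\to M'$ be an isomorphism
with $h(R)=R$, and let $p_0\in R\cap M$. Put $\delta=M\cap\omega_1$. The map $h$
fixes hereditarily countable sets, so $k_{h(p)}=k_p$ for $p\in R\cap M$. Fix
$Z\in\cI$ almost including each member of $\cI\cap M$. Take a submodel $N$
containing $M$, $M'$ and $Z$, and put $\delta'=N\cap\omega_1$. Let
$D_0,D_1,\dots$ list the dense open subsets of $R$ in $M$.

We construct $p_0\ge p_1\ge\cdots$ in $M$, and cofinite subsets
$Z=Z_{-1}\supseteq Z_0\supseteq Z_1\supseteq\cdots$ of $Z$. A \emph{task} is a
quadruple $(j,\cX,n,F)$, where $(\cX,n)\in\Phi_{p_j}\cup\Phi_{h(p_j)}$ and
$F\sub\delta'\sm\delta$ is finite. Each $p_j$ gives rise to countably many tasks.
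We schedule them so that each task is treated at some step $i\ge\max\{j,n\}$, with
at most one task per step.

Suppose that $p_i$ is given and the task at step $i$ is $(j,\cX,n,F)$. The family
$\cX[s_n(p_j,p_i)]$ occurs in $\Phi_{p_i}$ or in $\Phi_{h(p_i)}$, so it is
$\delta_{p_i}$-wide. By Lemma \ref{wide}(1), there is a cofinite $Z_i\sub Z_{i-1}$
such that
\begin{equation}\label{task}
\cX[s_n(p_j,p_i)\cup F\cup Z_i]\text{ is cofinal}.
\end{equation}
If there is no task at step $i$, let $Z_i=Z_{i-1}$. In either case, use Lemma
\ref{step} to choose $p_{i+1}\le p_i$ in $D_i\cap M$ with
$s_i(p_i,p_{i+1})\sub Z_i$.

Let $k_q=\bigcup_ik_{p_i}$. Its domain is $\delta$, by Lemma \ref{extend}. By
construction,
\begin{equation}\label{tail}
s_n(p_i,q)\sub Z_i\quad\text{whenever }n\le i.
\end{equation}
In particular, $\{\xi:k_q(\xi)<n\}\in\cI$ for all $n$. Let
$$\Phi_q=\{(\cX[s_n(p_j,q)],n):j<\omega,\
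(\cX,n)\in\Phi_{p_j}\cup\Phi_{h(p_j)}\}.$$
Then $q=(k_q,\Phi_q)$ is below all $p_j$ and $h(p_j)$, provided that it is a
condition. So it remains to see that each of these families $\cX[s_n(p_j,q)]$ is
$\delta$-wide.

Let $F\sub\omega_1\sm\delta$ be finite, and let $i$ be the step at which
$(j,\cX,n,F\cap\delta')$ was treated. The family
$$\cY=\cX[s_n(p_j,p_i)\cup(F\cap\delta')\cup Z_i]$$
is cofinal, by \eqref{task}. It belongs to $N$, since $M\cup M'\sub N$ and $Z_i$ is
cofinite in $Z$. By Lemma \ref{wide}(2) and elementarity, $\cY$ is $\delta'$-wide.
Thus $\cY[F\sm\delta']$ is cofinal. By \eqref{tail}, this family is included in
$\cX[s_n(p_j,q)][F]$, which is therefore cofinal too.
\end{proof}

\section{Eliminating Michael spaces}\label{sec:model}

Let $\Mon$ be the set of nondecreasing members of $\ww$, and $\id$ the identity
function. For $z,a,q\in\ww$, write $\sG(z,a,q)$ if there are infinitely many $n$
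such that $z(l)\le a(l)$ for all $l\in[n,q(n)]$. If $q\le^*q'$, then $\sG(z,a,q')$
implies $\sG(z,a,q)$. What we need from \cite{FM} is contained in Theorem 1.3,
Proposition 1.4 and Theorem 1.5 there.

\begin{thm}[Fernandes--Mezabarba \cite{FM}]\label{FM}
In any model $V$ of ZFC there are proper posets $Q_0$ and $Q_1$, of size $\le\fc$
and with the Laver property, such that the following hold.
\begin{enumerate}
\item Let $W$ be obtained by forcing with $Q_0$ and then with any poset having the
Laver property. Let $a\in\Mon\cap V$, $a\ge\id$. In $W$ there is a compact
$T\sub\ww$ such that:
\begin{enumerate}
\item each $t\in T$ is $\le^*$ some member of $\ww\cap V$;
\item if $Z\in V$, $Z\sub\Mon$, and for each $q\ge\id$ in $V$ there is $z\in Z$ with
$\sG(z,a,q)$, then $z\le^*t$ for some $z\in Z$ and $t\in T$.
\end{enumerate}
\item Let $W$ be obtained by forcing with $Q_1$ and then with any poset having the
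Laver property. In $W$ there is a compact $K\sub\Mon$ such that:
\begin{enumerate}
\item each member of $\ww\cap V$ is $\le^*$ some $y\in K$;
\item for each $y\in K$ there is $a\in\Mon\cap V$, $a\ge\id$, such that $\sG(y,a,q)$
holds for all $q\ge\id$ in $V$.
\end{enumerate}
\end{enumerate}
\end{thm}

By (2)(a) and the compactness of $K$, the poset $Q_1$ adds a dominating real.

\begin{thm}\label{model}
Assume the Generalized Continuum Hypothesis. There is a cardinal preserving
forcing extension in which $\fb=\fc=\aleph_2$, the Decomposition Principle holds,
and there is no Michael space.
\end{thm}
\begin{proof}
Partition the ordinals of cofinality $\omega_1$ below $\omega_2$ into stationary
sets $S_0$, $S_1$, and $S_{\beta,\gamma}$ for $\beta,\gamma<\omega_2$. We define a
countable support iteration of length $\omega_2$. Let $W_\alpha$ be the model after
$\alpha$ steps, and $W=W_{\omega_2}$. In $W_\beta$, fix a list
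$\langle\cB_{\beta,\gamma}:\gamma<\omega_2\rangle$ of all families of countable
subsets of $\omega_1$. The iterand at stage $\alpha$, computed in $W_\alpha$, is:
\begin{itemize}
\item $Q_0$, if $\alpha\in S_0$;
\item $R(\cB_{\beta,\gamma}^\perp)$, if $\beta<\alpha\in S_{\beta,\gamma}$ and
$\cB_{\beta,\gamma}^\perp$ is an ample P-ideal in $W_\alpha$;
\item $Q_1$ in all other cases, in particular at successor stages and on $S_1$.
\end{itemize}
Inductively, by Theorems \ref{poset} and \ref{FM} and Fact \ref{iteration}, each
$W_\alpha$ with $\alpha<\omega_2$ satisfies $\fc=\aleph_1$ and
$2^{\aleph_1}=\aleph_2$, and each iterand is as required in that fact. All iterands
have the Laver property, since a poset adding no reals has it trivially. For
$i<\omega_2$, choose $d_i\in\Mon\cap W_{i+2}$, $d_i\ge\id$, dominating the reals of
$W_{i+1}$. It follows that $\fb=\fc=\aleph_2$ in $W$.

\smallskip
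\emph{The Decomposition Principle.} In $W$, let $\cB$ be a family of at most
$\aleph_1$ countable subsets of $\omega_1$ with $\cB^\perp$ ample. Then
$\cB=\cB_{\beta,\gamma}$ for some $\beta$ and $\gamma$. For each countable family
$\cG$ of finite subsets of $\omega_1$ that has an infinite subfamily with union in
$\cB^\perp$, fix such a subfamily $\cG^*$. Each intermediate model contains only
$\aleph_1$ such families $\cG$. By Fact \ref{iteration}(3) and stationarity, there
is $\alpha>\beta$ in $S_{\beta,\gamma}$ such that $\cG^*\in W_\alpha$ whenever
$\cG\in W_\alpha$ and $\cG^*$ is defined.

In $W_\alpha$, the ideal $\cB^\perp$ is ample. Indeed, let $\cG\in W_\alpha$ be an
uncountable family of pairwise disjoint finite sets. By ampleness in $W$, the
family $(\cG\cap P(\delta))^*$ is defined for some $\delta<\omega_1$, and it lies
in $W_\alpha$.

It is also a P-ideal there. A sequence $\langle Z_n:n<\omega\rangle\in W_\alpha$ of
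members of $\cB^\perp$ lies in some $W_i$ with $\beta\le i<\alpha$. In $W_i$, take
distinct ordinals $\zeta_l$ with $\bigcup_nZ_n\sub\{\zeta_l:l<\omega\}$. For
$B\in\cB$, there is $f_B\in\ww\cap W_i$ with
$B\cap Z_n\sub\{\zeta_l:l<f_B(n)\}$ for all $n$. Since $f_B\le^*d_i$, the set
$$\bigcup_n\bigl(Z_n\sm\{\zeta_l:l<d_i(n)\}\bigr)\in W_\alpha$$
belongs to $\cB^\perp$. It almost includes each $Z_n$.

So we forced with $R(\cB^\perp)$ at stage $\alpha$. The generic function is
finite-to-one on each member of $\cB$.

\smallskip
\emph{There is no Michael space.} This is the argument of
\cite[Section 1.5]{FM}, adapted to our iteration. Work in $W$. For $C\sub\ww$, let
$\dn C=\{z:z\le^*y\text{ for some }y\in C\}$, and write $\dn y$ for $\dn\{y\}$. If
$C$ is compact, then $\dn C$ is $\sigma$-compact.

Suppose that $Y$ is Lindel\"of, and $\cU$ is an open cover of $Y\times\ww$ with no
countable subcover. For each $j<\omega_2$, choose a countable $\cU_j\sub\cU$
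covering $Y\times\dn d_j$, and let $U_i=\bigcup_{j\le i}\bigcup\cU_j$. Call
$z\in\Mon$ \emph{$i$-bad} if $Y\times\dn z\not\sub U_i$. By Lemma \ref{small},
$U_i\ne Y\times\ww$, so there is an $i$-bad function for each $i$. We shall use the
following consequence of the Lindel\"ofness of $Y\times\dn C$.
\begin{itemize}
\item[$(**)$] If $C$ is compact, $\operatorname{cf}\delta=\omega_1$, and
$Y\times\dn C\sub\bigcup_{i<\delta}U_i$, then $Y\times\dn C\sub U_j$ for some
$j<\delta$.
\end{itemize}

\emph{Case 1:} There is $a\in\Mon$, $a\ge\id$, such that for each $i<\omega_2$ some
$i$-bad $z_i$ satisfies $\sG(z_i,a,d_i)$. Take $\delta\in S_0$ such that $a$ and
$\langle z_i:i<\delta\rangle$ lie in $W_\delta$. Let $T$ be given by Theorem
\ref{FM}(1) over $W_\delta$. Each member of $T$ is $\le^*$ some $d_i$ with
$i<\delta$. By $(**)$, $Y\times\dn T\sub U_j$ for some $j<\delta$. Each real of
$W_\delta$ is $\le^*$ some $d_i$ with $j\le i<\delta$, so (1)(b) applies to
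$Z=\{z_i:j\le i<\delta\}$. Thus $z_i\in\dn T$ for some $i\ge j$, and $z_i$ is not
$i$-bad, a contradiction.

\emph{Case 2:} For each $a\in\Mon$, $a\ge\id$, there is $i(a)<\omega_2$ such that
no $i(a)$-bad $z$ satisfies $\sG(z,a,d_{i(a)})$. By closing off, find
$\delta\in S_1$ such that $i(a)<\delta$ for all such $a\in W_\delta$, and $W_\delta$
contains an $i$-bad function for each $i<\delta$. Let $K$ be given by Theorem
\ref{FM}(2) over $W_\delta$. By (2)(a), no $U_j$ with $j<\delta$ includes
$Y\times\dn K$. By $(**)$, some $y\in K$ is $i$-bad for all $i<\delta$. Take
$a\in W_\delta$ for this $y$ as in (2)(b). Then $y$ is $i(a)$-bad and
$\sG(y,a,d_{i(a)})$ holds, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In the model of Theorem \ref{model}, take $X$ as in Theorem \ref{construction}.
Then $X$ is not D, and since there is no Michael space, $X^\omega$ is productively
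Lindel\"of. Being an ideal, $X$ is a subgroup of $2^{\omega_2}$. It lies in the
$\Sigma$-product of two-point spaces, which is Fr\'echet--Urysohn \cite{Noble}.
\end{proof}

Theorems \ref{RZ} and \ref{construction} also give a converse to the result of
Repov\v{s} and Zdomskyy, under our hypotheses.

\begin{cor}\label{equiv}
Assume $\fb=\fc=\aleph_2$ and the Decomposition Principle. Then all productively
Lindel\"of $T_3$ spaces are D if and only if a Michael space exists.\qed
\end{cor}

\begin{prob}
Is the equivalence in Corollary \ref{equiv} provable in ZFC?
\end{prob}

\section{Countable powers}\label{sec:powers}

Tall and Tsaban \cite[Section 3]{TT} observed that, in the presence of a Michael
space, only compact spaces have productively Lindel\"of countable powers. When
there is no Michael space, $\omega$ has this property, and by Theorem \ref{main}
even a non-D space may have it. One may then wonder whether productive
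Lindel\"ofness can consistently be preserved by countable products. It cannot.
For the analogous question about products with hereditarily Lindel\"of spaces, a
counterexample was found by Alster \cite{Alster}.

\begin{thm}\label{powers}
Let $\Lambda$ be the one-point Lindel\"ofication of a discrete space of size
$\aleph_1$. Then $\Lambda$ is productively Lindel\"of, but $\Lambda^\omega$ is not.
\end{thm}
\begin{proof}
Let $S$ be the set of countable non-limit ordinals, and realize $\Lambda$ as the
subspace $S\cup\{\omega_1\}$ of $\omega_1+1$. The first assertion is well known:
countably many open rectangles covering $\{\omega_1\}\times Y$ also cover
$\{\xi\}\times Y$ for all but countably many $\xi\in S$.

For a countable limit ordinal $\gamma$, let
$$Y_\gamma=\{y\in(\omega_1+1)^\omega:
\operatorname{ran}(y)\cap[0,\gamma]=(S\cap\gamma)\cup\{\gamma\}\},$$
and let $Y=\bigcup_\gamma Y_\gamma$. Truncating all values at $\gamma+1$ maps the
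compact space $(\omega_1+1)^\omega$ continuously onto the metrizable space
$(\gamma+2)^\omega$. The set $Y_\gamma$ is a full preimage under this perfect map,
so it is Lindel\"of.

Suppose that $Y$ is not Lindel\"of. As its weight is at most $\aleph_1$, there are
$y_\alpha\in Y$, $\alpha<\omega_1$, such that each point of $Y$ has a neighborhood
containing $y_\alpha$ for only countably many $\alpha$. Then each $Y_\gamma$
contains $y_\alpha$ for only countably many $\alpha$. Let $C$ be the set of points
of $(\omega_1+1)^\omega$ all of whose neighborhoods contain $y_\alpha$ for
uncountably many $\alpha$. The set $C$ is compact and disjoint from $Y$. It meets
each closed subset of $(\omega_1+1)^\omega$ that contains $y_\alpha$ for
uncountably many $\alpha$.

Take submodels $M\in M'$, and let $\gamma=M\cap\omega_1$. Choose
$\alpha\in\omega_1\sm M'$ such that $y=y_\alpha$ lies in $Y_{\gamma'}$ for some
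$\gamma'>\gamma$. Fix $n$ with $y(n)=\gamma+1$. For $l<\omega$ and $\beta<\gamma$,
let $F_{l,\beta}\in M$ be the closed set of all $z$ such that, for each $i<l$,
$$z(i)=y(i)\ \text{ if }y(i)<\gamma,\qquad z(i)\ge\beta\ \text{ otherwise}.$$
The set of $\nu$ with $y_\nu\in F_{l,\beta}$ and $y_\nu(n)=\gamma+1$ belongs to $M'$
and contains $\alpha$, so it is uncountable. By the elementarity of $M$, the same
is true with some $\xi<\gamma$ in place of $\gamma+1$. Hence the compact sets
$$C\cap F_{l,\beta}\cap\{z:z(n)\le\gamma\}$$
are nonempty. They decrease as $l$ and $\beta$ increase, so some $z$ lies in all of
them. Then $z(i)=y(i)$ when $y(i)<\gamma$, $z(i)\ge\gamma$ otherwise, and
$z(n)=\gamma$. Thus $z\in C\cap Y_\gamma$, a contradiction. So $Y$ is Lindel\"of.

Since $\Lambda^\omega$ and $Y$ are disjoint, their product is covered by the
open sets
$$O_{i,\beta}=\{(x,y):\text{exactly one of }x(i),y(i)\text{ is }\le\beta\},
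\qquad i<\omega,\ \beta<\omega_1.$$
Given countably many of them, take a countable limit ordinal $\gamma$ above their
indices $\beta$, and take $y\in Y_\gamma$. Replacing each value $\ge\gamma$ of $y$ by
$\omega_1$ gives $x\in\Lambda^\omega$, and $(x,y)$ lies in none of the given sets.
Hence $\Lambda^\omega\times Y$ is not Lindel\"of.
\end{proof}

\appendix

\section{Some facts about iterated forcing}

The $\aleph_2$-properness isomorphism condition ($\aleph_2$-p.i.c.) is defined in
\cite[Chapter VIII, \S2]{Shelah}; see also \cite{Abraham}. For certain isomorphisms
$h\colon M\to M'$ between submodels, all of which fix the poset, it asks that each
condition in $M$ have an extension which is generic over both models and forces $h$
to map the trace of the generic filter on $M$ onto its trace on $M'$. Proper
posets of size $\le\aleph_1$ satisfy it. The following criterion is immediate from
the definitions, since the lower bound in question decides both traces.

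\begin{fact}\label{pic}
Suppose that for all submodels $M,M'$ containing the poset $R$, each isomorphism
$h\colon M\to M'$ with $h(R)=R$, and each $p_0\in R\cap M$, there is a sequence
$p_0\ge p_1\ge\cdots$ in $R\cap M$ such that:
\begin{enumerate}
\item[(a)] the sequence meets each dense open subset of $R$ in $M$; and
\item[(b)] $\{p_i:i<\omega\}\cup\{h(p_i):i<\omega\}$ has a lower bound.
\end{enumerate}
Then $R$ is proper, adds no reals, and satisfies the $\aleph_2$-p.i.c.
\end{fact}

\begin{fact}\label{iteration}
Assume the Generalized Continuum Hypothesis. Let $W_\alpha$, $\alpha\le\omega_2$, be
the models given by a countable support iteration of proper posets of size
$\le\aleph_2$ satisfying the $\aleph_2$-p.i.c., and let $W=W_{\omega_2}$. Then:
\begin{enumerate}
\item The iteration is proper and has the $\aleph_2$-chain condition. So it
preserves cofinalities and stationary subsets of $\omega_2$.
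\item For $\alpha<\omega_2$, $W_\alpha$ satisfies $\fc=\aleph_1$ and
$2^{\aleph_1}=\aleph_2$.
\item Each subset of $\omega_1$ in $W$ lies in some $W_\alpha$ with
$\alpha<\omega_2$. If $\operatorname{cf}\delta=\omega_1$, each hereditarily countable
set of $W_\delta$ lies in some $W_\alpha$ with $\alpha<\delta$.
\item For each sequence $\langle z_i:i<\omega_2\rangle$ of reals in $W$, there is a
club $C\sub\omega_2$ such that $\langle z_i:i<\delta\rangle\in W_\delta$ for all
$\delta\in C$ of cofinality $\omega_1$.
\item If all iterands have the Laver property, then $W$ is an extension of each
$W_\alpha$ by a poset with the Laver property.
\end{enumerate}
\end{fact}

The chain condition and the preservation of the Continuum Hypothesis are proved in
\cite[Chapter VIII, \S2]{Shelah}. The second assertion of (3) holds for all
countable support iterations of proper posets \cite{Abraham}. The rest of (2)--(4)
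follows from the chain condition by counting names and bounding their supports.
For (5), see \cite[Section 4 and Corollary 6.33]{Goldstern}.

\begin{thebibliography}{99}

\bibitem{Abraham}
U.~Abraham, \emph{Proper forcing}, Handbook of Set Theory (M.~Foreman and
A.~Kanamori, eds.), Springer, Dordrecht, 2010, pp.~333--394.

\bibitem{AT}
U.~Abraham and S.~Todor\v{c}evi\'c, \emph{Partition properties of $\omega_1$
compatible with CH}, Fund.\ Math. \textbf{152} (1997), 165--181.

\bibitem{Alster}
K.~Alster, \emph{A note on Michael's problem concerning the Lindel\"of property in
the Cartesian products}, Trans.\ Amer.\ Math.\ Soc. \textbf{278} (1983), 369--375.

\bibitem{Aurichi}
L.~F. Aurichi, \emph{$D$-spaces, topological games, and selection principles},
Topology Proc. \textbf{36} (2010), 107--122.

\bibitem{AurichiTall}
L.~F. Aurichi and F.~D. Tall, \emph{Lindel\"of spaces which are indestructible,
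productive, or $D$}, Topology Appl. \textbf{159} (2012), 331--340.

\bibitem{Buzyakova}
R.~Z. Buzyakova, \emph{On $D$-property of strong $\Sigma$ spaces}, Comment.\ Math.\
Univ.\ Carolin. \textbf{43} (2002), 493--495.

\bibitem{vDP}
E.~K. van Douwen and W.~F. Pfeffer, \emph{Some properties of the Sorgenfrey line
and related spaces}, Pacific J. Math. \textbf{81} (1979), 371--377.

\bibitem{EN}
T.~Eisworth and P.~Nyikos, \emph{Antidiamond principles and topological
applications}, Trans.\ Amer.\ Math.\ Soc. \textbf{361} (2009), 5695--5719.

\bibitem{FM}
G.~Fernandes and R.~M. Mezabarba, \emph{The existence of Michael spaces is
independent of ZFC}, preprint, 2026, arXiv:2612.35402.

\bibitem{Goldstern}
M.~Goldstern, \emph{Tools for your forcing construction}, Set Theory of the Reals,
Israel Math.\ Conf.\ Proc., vol.~6, 1993, pp.~305--360.

\bibitem{Noble}
N.~Noble, \emph{The continuity of functions on Cartesian products}, Trans.\ Amer.\
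Math.\ Soc. \textbf{149} (1970), 187--198.

\bibitem{RZ}
D.~Repov\v{s} and L.~Zdomskyy, \emph{On the Menger covering property and
$D$-spaces}, Proc.\ Amer.\ Math.\ Soc. \textbf{140} (2012), 1069--1074.

\bibitem{Shelah}
S.~Shelah, \emph{Proper and Improper Forcing}, second ed., Springer, Berlin, 1998.

\bibitem{Tall}
F.~D. Tall, \emph{Productively Lindel\"of spaces may all be $D$}, Canad.\ Math.\
Bull. \textbf{56} (2013), 203--212. Numbering as in arXiv:1104.2794.

\bibitem{TT}
F.~D. Tall and B.~Tsaban, \emph{On productively Lindel\"of spaces}, Topology Appl.
\textbf{158} (2011), 1239--1248.

\bibitem{Tsaban}
B.~Tsaban, \emph{A consistent solution of the D-space Problem}, preprint, 2026,
arXiv:2609.08039.

\end{thebibliography}

\end{document}
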